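# Stationary Equilibrium under Risk Sensitivity: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the equilibrium theorems of Ma, Stachurski and Wu (2026) for an incomplete market economy with risk-sensitive households. A stationary equilibrium exists at every level of risk sensitivity, and the set of equilibrium interest rates is compact and upper hemicontinuous. Raising risk sensitivity strictly lowers the extremal rates when income is independent. It does so under monotone Markov income when the lower level is small or the higher level is large. No hypothesis is added. The proof works directly with the infinite-horizon Euler equation, and needs neither finite-horizon policies, nor a limiting economy at $\beta R=1$, nor quantitative concavity estimates.

## 1. Introduction

Households that distrust their model of income insure against worse outcomes than the model predicts. When markets are incomplete, this behavior moves the capital stock and the interest rate. Following Hansen and Sargent (1995), such households are often described by the recursion

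$$V_t=u(c_t)-\frac{\beta}{\gamma}\log \mathbb E_t\,e^{-\gamma V_{t+1}},$$

in which $\gamma$ measures risk sensitivity and the limit $\gamma=0$ is expected utility.

Ma, Stachurski and Wu (2026), henceforth MSW, place these households in the economy of Aiyagari (1994). Their Theorem 4.1 establishes existence and upper hemicontinuity of stationary equilibrium. Their Theorems 5.1 and 5.2 compare the smallest and largest equilibrium interest rates across values of $\gamma$. We reprove all three at full strength, as Theorems 3.1 and 4.1 below. Three arguments replace the long parts of the original proof.

The first concerns stability. From any state, we follow the income shocks that lower consumption until the borrowing constraint binds. This one path gives a lower bound on consumption and a regeneration point, and it shows that bounded consumption implies bounded wealth. MSW obtain these facts from several inductions over finite-horizon problems and a separate sequence of lemmas on the constraint.

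The second concerns the divergence of capital supply as $\beta R\uparrow1$. MSW extract a limiting policy and distribution at $\beta R=1$, then rule them out by martingale and conditional variance arguments. We never leave the region $\beta R<1$. Under expected utility, stationarity of log marginal utility shows that consumption rarely moves. If it moves little after either extreme shock, then the worst shock lowers saving by a fixed amount. Since saving cannot be negative, no mass can remain on bounded sets.

The third concerns comparisons. We compare two households at the state where their marginal values differ most, so only the infinite-horizon solutions matter. We also treat $\gamma=\infty$ as an ordinary parameter value. The thresholds for Markov income then follow from continuity on the compact interval $[0,\infty]$. This removes the concavity estimates, uniform over horizons, that MSW use. Their construction gives formulas for the thresholds. Ours gives their existence, which is what the theorem asserts.

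### Related literature

The model and the theorems are due to MSW. We also keep their overall plan: a comparison with expected utility, the likelihood ratio criterion, the two benchmarks of low and high risk sensitivity, and the passage from policies to extremal rates. We use none of their lemmas. Their counterexamples, which qualify a claim of Bommier and Le Grand (2019), show that the Markov comparison can fail between the thresholds.

On the household side, the weighted contraction follows Bäuerle and Jaśkiewicz (2018) and MSW. Bounding wealth by comparing marginal utilities, and showing that bad shocks make the constraint bind, are classical ideas; see Schechtman and Escudero (1977), Huggett (1993), Rabault (2002) and Açıkgöz (2018). Measuring policies by the largest gap in marginal utility is the device of Li and Stachurski (2014).

On the equilibrium side, Açıkgöz (2018) and Zhu (2020) prove existence under expected utility by the intermediate value theorem. The conflict between constant consumption and risky income, which drives divergence, is central to Chamberlain and Wilson (2000). Achdou and Tang (2026) treat recursive utility in continuous time, and obtain divergence through a limiting stationary problem. Walsh (2026) proves that equilibrium need not be unique, even under expected utility.

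### Organization

Section 2 treats the household, Section 3 existence, and Section 4 comparative statics. The appendices contain all proofs, in logical order.

## 2. The Income Fluctuation Problem

### 2.1. Preferences and Environment

Productivity is a Markov chain on $\mathsf Z=\{z_1<\dots<z_N\}\subset(0,\infty)$, with $N\ge2$, transition matrix $Q=(q_{ij})$ and stationary mean one. A household with wealth $a\ge0$ saves $s\in[0,a]$ and consumes $c=a-s$. At gross return $R$ and wage $w$, write

$$y_j:=wz_j\qquad\text{and}\qquad x_j(s):=Rs+y_j .$$

The next state in $\mathsf X:=\mathbb R_+\times\mathsf Z$ is one of the *successors* $(x_j(s),z_j)$. "Increasing" and "decreasing" are meant weakly.

For $h\in\mathbb R^N$ and $0<\gamma<\infty$, let

$$\rho_{\gamma,z_i}(h):=-\frac1\gamma\log\sum_j q_{ij}e^{-\gamma h_j},\qquad \rho_{0,z_i}(h):=\sum_jq_{ij}h_j,\qquad \rho_{\infty,z_i}(h):=\min_jh_j .$$

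The value $\gamma=\infty$ is only a tool. For a policy $\pi$, which may depend on history, let $J_n(a,z,\pi)$ be the date-0 utility obtained by solving $V_t=u(c_t)+\beta\rho_{\gamma,z}(V_{t+1})$ backward from $V_{n+1}=0$, where $z$ is current productivity. The household maximizes $J:=\lim_nJ_n$.

**Assumption 2.1 (Utility and impatience).** The function $u:\mathbb R_+\to\mathbb R_+$ is continuous, increasing, strictly concave and continuously differentiable on $(0,\infty)$. It satisfies $u'(0)=\infty$, and $u'(c+h)/u'(c)\to1$ as $c\to\infty$ for each $h>0$. Also, $0<\beta<1$, $w>0$ and $0<R<\bar R:=1/\beta$.

MSW assume $-u''/u'\to0$, which gives the ratio condition upon integration. Appendix F covers utilities that are unbounded below.

**Assumption 2.2 (Monotone income).** We have $q:=\min_{i,j}q_{ij}>0$, and $\sum_jq_{ij}h_j$ is increasing in $i$ whenever $h_j$ is increasing in $j$.

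Both assumptions are maintained from here on.

### 2.2. Optimality Results

Let $\theta:=(R,w,\gamma)$, with $\gamma\in[0,\infty]$. For the value function $v:=\sup_\pi J$, put

$$V_j(s):=v(x_j(s),z_j)\qquad\text{and}\qquad H(s,z):=\beta\rho_{\gamma,z}(V(s)).$$

**Lemma 2.1 (Optimality and the Euler equation).** *The value function is finite and solves*

$$v(a,z)=\max_{0\le s\le a}\{u(a-s)+H(s,z)\}.\tag{1}$$

*The maximizer $s(a,z)$ is unique and is the only optimal stationary policy. Moreover:*

1. *Both $v$ and $s$ are jointly continuous in $(a,z,\theta)$. The function $v$ is concave in $a$ and increasing in $a$ and $z$. Both $s$ and $c:=a-s$ are increasing in $a$.*
2. *For $a>0$, we have $c>0$ and $m:=\partial v/\partial a=u'(c)$. With $M_j(s):=m(x_j(s),z_j)$,*

$$H'(s,z_i)=\beta R\sum_jp_jM_j(s),\tag{2}$$

*where $p$ is the probability vector with $p_j\propto q_{ij}e^{-\gamma V_j(s)}$ for finite $\gamma$, and $p=(1,0,\dots,0)$ for $\gamma=\infty$. Finally,*

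$$m(a,z)\ge H'(s(a,z),z),\quad\text{with equality if } s(a,z)>0.\tag{3}$$

### 2.3. Stochastic Stability

From now on, successors are taken under the optimal policy.

**Lemma 2.2 (Descent to the borrowing constraint).** *Let $a\ge y_1$, $c=c(a,z)$ and $s=s(a,z)$. Some path of $n\ge0$ successive successors leads from $(a,z)$ to a state with zero saving, and*

$$c\ge y_1,\qquad u'(c)\le(\beta R)^nu'(y_1),\qquad s\le(c-y_1)\sum_{k=1}^nR^{-k}.\tag{4}$$

The parameter $\gamma$ does not appear in (4), so the bounds derived from it are uniform in risk sensitivity. The lemma also shows that saving is zero at $a=y_1$, and hence whenever $a\le y_1$.

**Proposition 2.1 (Bounded wealth and global stability).** *Let $\mathsf C$ be a compact set of price pairs $(R,w)$. For all sufficiently large $\bar a$, the set*

$$\bar{\mathsf X}:=[y_1,\bar a]\times\mathsf Z$$

*is invariant for all prices in $\mathsf C$ and all $\gamma\in[0,\infty]$. The state process has a unique stationary distribution $\mu_\theta$ on $\mathsf X$. It is concentrated on $\bar{\mathsf X}$ and attracts every initial distribution in total variation. Aggregate saving $S:=\int s\,d\mu_\theta$ is continuous in $\theta$.*

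By stationarity, aggregate wealth is $A:=\int a\,d\mu_\theta=RS+w$.

## 3. General Equilibrium

### 3.1. Production

A competitive firm produces $F(K,L)$, and capital depreciates at rate $\delta\in(0,1)$.

**Assumption 3.1 (Technology).** The function $F:\mathbb R_+^2\to\mathbb R_+$ is continuous, concave and homogeneous of degree one. It is strictly increasing and continuously differentiable in the interior. The function $f:=F(\cdot,1)$ is strictly concave, with $f(0)=0$, $f'(0)=\infty$ and $\ell:=f'(\infty)<\delta$.

Put $\underline R:=1-\delta+\ell\in(0,1)$. With one unit of labor, profit maximization gives, for $R>\underline R$,

$$f'(K(R))=R-1+\delta\qquad\text{and}\qquad w(R)=f(K(R))-K(R)f'(K(R)).$$

By strict concavity, $K$ and $w$ are continuous, positive and decreasing on $(\underline R,\infty)$. As $R\downarrow\underline R$, we have $K\to\infty$, so l'Hôpital's rule gives

$$w/K=f(K)/K-f'(K)\to\ell-\ell=0.\tag{5}$$

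### 3.2. Stationary Equilibrium

A *recursive competitive equilibrium* consists of prices, a solution of the household problem at those prices, and a stationary distribution of the induced state process. The firm must maximize profit by hiring one unit of labor and renting aggregate saving as capital.

Write $S(R,\gamma)$ for aggregate saving at prices $(R,w(R))$, and let $\Psi(R,\gamma):=S(R,\gamma)-K(R)$. By Lemma 2.1 and Proposition 2.1, the set of equilibrium rates is

$$\mathcal R(\gamma):=\{R\in(\underline R,\bar R):\Psi(R,\gamma)=0\}.$$

### 3.3. Existence and Upper Hemicontinuity

**Proposition 3.1 (Divergence of capital supply).** *Under Assumption 3.1, $S(R,0)\to\infty$ as $R\uparrow\bar R$. Moreover, $S(R,\gamma)\ge S(R,0)$ for all $R\in(\underline R,\bar R)$ and $\gamma\in[0,\infty)$.*

This supplies the sign of $\Psi$ near $\bar R$, uniformly in $\gamma$. The sign near $\underline R$ follows from (5).

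**Theorem 3.1 (Existence and upper hemicontinuity).** *Under Assumptions 2.1, 2.2 and 3.1:*

1. *A recursive competitive equilibrium exists for every $\gamma\in[0,\infty)$; that is, $\mathcal R(\gamma)\neq\emptyset$.*
2. *The correspondence $\mathcal R$ is compact-valued and upper hemicontinuous on $[0,\infty)$.*

## 4. Comparative Statics

Let $0\le\gamma_1<\gamma_2<\infty$. An index $k\in\{1,2\}$ on $v$, $s$, $m$, $\mu$, $S$ or $A$ refers to $\gamma_k$. Productivity is *independent* if the rows of $Q$ coincide.

### 4.1. Fixed Prices

**Proposition 4.1 (Saving and stationary wealth).** *Fix $\mathsf C$ and $\bar a$ as in Proposition 2.1. There exist $0<\gamma^-<\gamma^+<\infty$ with the following property. If productivity is independent, or $\gamma_1\le\gamma^-$, or $\gamma_2\ge\gamma^+$, then at all prices in $\mathsf C$:*

1. *$s_2\ge s_1$ on $\bar{\mathsf X}$, strictly wherever $s_1>0$.*
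2. *$\int h\,d\mu_2\ge\int h\,d\mu_1$ for every bounded $h$ that is increasing in wealth.*
3. *$S_2>S_1$ and $A_2>A_1$, unless $S_1=S_2=0$.*

Under independence, $\bar a$ can be arbitrarily large, so claim 1 holds at all wealth levels.

### 4.2. Equilibrium Rates

Let $R_{\min}(\gamma)$ and $R_{\max}(\gamma)$ be the least and greatest elements of $\mathcal R(\gamma)$.

**Theorem 4.1 (Strict equilibrium comparison).** *Under Assumptions 2.1, 2.2 and 3.1, there exist $0<\gamma_*^-<\gamma_*^+<\infty$ such that*

$$R_{\min}(\gamma_2)<R_{\min}(\gamma_1)\qquad\text{and}\qquad R_{\max}(\gamma_2)<R_{\max}(\gamma_1)$$

*whenever $\gamma_1\le\gamma_*^-$ or $\gamma_2\ge\gamma_*^+$. If productivity is independent, these inequalities hold for all $\gamma_1<\gamma_2$.*

## Appendix A. Preliminaries

We use the contraction mapping theorem, the maximum theorem, and weak compactness of the probability measures on a compact metric space. We also use two classical facts.

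- *Envelope lemma* (Benveniste and Scheinkman, 1979). If a concave function lies above a differentiable function near an interior point and touches it there, then it is differentiable at that point, with the same derivative.
- *Doeblin's theorem* (Meyn and Tweedie, 2009, Section 16.2). Suppose a stochastic kernel satisfies $\inf_xP^k(x,\{x_*\})>0$ for some $k$ and $x_*$. Then it has a unique stationary distribution, to which $P^t(x,\cdot)$ converges in total variation for every $x$.

The map $h\mapsto\rho_{\gamma,z}(h)$ is increasing and concave, vanishes at zero, and commutes with the addition of constants. Hence it is 1-Lipschitz in the maximum norm. For finite $\gamma$, it is strictly increasing in each coordinate. For fixed $h$, the values at $\gamma=0$ and $\gamma=\infty$ are the limits of those in between.

**Lemma A.1 (Dependence on risk sensitivity).** *For each $B$ there is a $C$ such that, if $\max_j|h_j|\le B$ and $0\le\gamma_1<\gamma_2<\infty$, then*

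$$|\rho_{\gamma_1,z}(h)-\rho_{\gamma_2,z}(h)|\le C\tau,\qquad \tau:=\frac{\gamma_2-\gamma_1}{(1+\gamma_1)(1+\gamma_2)}.$$

*Consequently, $\rho$ is jointly continuous on $[0,\infty]\times\mathbb R^N$.*

*Proof.* Put $\varphi(\gamma):=\log\sum_jq_{ij}e^{-\gamma h_j}$ and $p_j:=q_{ij}e^{-\gamma h_j-\varphi(\gamma)}$. Then

$$-\gamma^2\,\partial_\gamma\rho_{\gamma,z_i}(h)=\gamma\varphi'(\gamma)-\varphi(\gamma)=\int_0^\gamma t\varphi''(t)\,dt=\sum_jp_j\log\frac{p_j}{q_{ij}}.$$

Since $\varphi''$ is a variance of $h$, the integral lies in $[0,\gamma^2B^2]$. The last sum is at most $\log(1/q)$. Hence $|\partial_\gamma\rho|\le C/(1+\gamma)^2$ with $C:=4\max\{B^2,\log(1/q)\}$. Integrating gives the bound. ∎

## Appendix B. Proof of Section 2 Results

**Proof of Lemma 2.1.** *Step 1. Contraction.* Restrict $\theta$ to a compact set. Choose $\lambda\in(1,\bar R)$ and $L>0$ such that $R\le\lambda$ and $y_N\le(\lambda-1)L$ on that set. The weight $\kappa(a):=a+L$ then satisfies $\kappa(x_j(s))\le\lambda\kappa(a)$ for $s\le a$, and $u/\kappa$ is bounded by concavity.

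Consider the Banach space of continuous functions $v(a,z,\theta)$ with finite norm $\sup|v|/\kappa$. By the maximum theorem and Appendix A, the right side of (1) defines a self-map of this space. It is a contraction of modulus $\beta\lambda<1$.

This map preserves the closed set of nonnegative functions that are concave in $a$ and increasing in $a$ and $z$. Indeed, for such a function the objective in (1) is jointly concave in $(a,s)$ and increasing in $a$. Also, $V_j(s)$ is increasing in $j$, so $H$ is increasing in $z$ by Assumption 2.2. The fixed point $v$ therefore lies in this set. The objective is strictly concave in $s$, so its maximizer is unique and jointly continuous.

*Step 2. Verification.* As $v\ge0$, backward induction in (1) gives $J_n\le v$ for every policy. For the maximizing policy, $J_n$ is obtained by iterating, from zero, the operator that evaluates (1) at $s(a,z)$. This operator is also a contraction with fixed point $v$, so $J=v$. Any policy that first saves $s$ earns at most $u(a-s)+H(s,z)$, which gives uniqueness.

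*Step 3. Derivatives.* Let $a>0$. Since $u'(0)=\infty$ and the concave function $H$ has finite slopes at $a$, consumption is positive. The function $x\mapsto u(x-s(a,z))+H(s(a,z),z)$ touches $v(\cdot,z)$ from below at $a$. The envelope lemma gives $m=u'(c)$, so $c$ is increasing by concavity of $v$.

The chain rule gives (2), with $H=\beta V_1$ when $\gamma=\infty$. The first-order condition is (3). Finally, if $a<b$ and $s(b,z)<s(a,z)$, then $c(b,z)>c(a,z)$. This contradicts

$$m(a,z)=H'(s(a,z),z)\le H'(s(b,z),z)\le m(b,z).\qquad∎$$

**Proof of Lemma 2.2.** By (2) and (3), a state with positive saving has a successor at which $m$ is at least $1/(\beta R)$ times as large. Move to such a successor, and repeat while saving is positive. Wealth stays at or above $y_1$, where $m\le\max_zm(y_1,z)<\infty$. Hence the path stops after some number $n$ of steps.

Index its states by $t=0,\dots,n$. Consumption falls along the path and ends at $c_n=a_n\ge y_1$. This gives the first two inequalities in (4). The budget constraint gives

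$$Rs_t\le a_{t+1}-y_1\le s_{t+1}+c-y_1.$$

Solving backward from $s_n=0$ gives the third. ∎

**Proof of Proposition 2.1.** *Step 1. Invariance.* Let $\Delta:=\max_{\mathsf C}(y_N-y_1)$. Suppose that $a\ge y_N$ and $Rs(a,z)+y_N>a$ for some $z$. Take the $z$ with the largest saving at $a$, and hence the smallest consumption $c$. Saving is then positive, and every successor has wealth above $a-\Delta$.

By Lemma 2.1, consumption is increasing and 1-Lipschitz in wealth. So every successor consumes at least $c-\Delta$. If $c>\Delta$, then (2) and (3) give

$$u'(c)\le\beta R\,u'(c-\Delta).$$

Since $\max_{\mathsf C}\beta R<1$, Assumption 2.1 bounds $c$ in terms of $\mathsf C$ alone. By (4), the same is true of $n$, then of $s$, and so of $a$. Thus $Rs(\bar a,z)+y_N\le\bar a$ for all $z$ and all large $\bar a$. Monotonicity of saving gives invariance.

*Step 2. Stability.* Fix $\theta$, and let $P_\theta$ be the transition kernel. On $\bar{\mathsf X}$ we have $c\le\bar a$, so the lengths $n$ in (4) are at most some $k$. The state $x_*:=(y_1,z_1)$ is a successor of every zero-saving state, and has zero saving itself. Hence

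$$P_\theta^{k+1}(x,\{x_*\})\ge q^{k+1}\qquad\text{for all }x\in\bar{\mathsf X}.$$

Doeblin's theorem gives a unique, attracting stationary distribution on $\bar{\mathsf X}$. These sets are nested, so it does not depend on $\bar a$. From any state, the process enters one of them in one step. By dominated convergence, $\mu_\theta$ therefore attracts every initial distribution on $\mathsf X$, and it is the only stationary one.

*Step 3. Continuity.* Let $\theta_n\to\theta$. By Step 1, all $\mu_{\theta_n}$ live on one compact set. On that set $s_{\theta_n}\to s_\theta$ uniformly, and so $P_{\theta_n}h\to P_\theta h$ uniformly for bounded continuous $h$. Every weak limit point of $\mu_{\theta_n}$ is thus stationary for $P_\theta$, and equals $\mu_\theta$. It follows that $\int s_{\theta_n}d\mu_{\theta_n}\to\int s_\theta\,d\mu_\theta$. ∎

## Appendix C. Comparison Arguments

Fix prices and an invariant set $\bar{\mathsf X}$ from Proposition 2.1. Put $\bar s:=(\bar a-y_N)/R$. Optimal saving on $\bar{\mathsf X}$ lies in $[0,\bar s]$, and every saving level in this interval has its successors in $\bar{\mathsf X}$. Since $v$ is increasing in $z$ and $m\ge u'(\bar a)$ on $\bar{\mathsf X}$,

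$$V_{j+1}(s)-V_j(s)\ge(y_{j+1}-y_j)\,u'(\bar a)>0\qquad(0\le s\le\bar s).\tag{6}$$

Consider two households with the same wealth, which may differ in $\gamma$ or in $z$. If $s_1>0$ and $s_1\ge s_2$, then

$$0\le m_1-m_2\le H_1'(s_1)-H_2'(s_1).\tag{7}$$

Indeed, (3) and concavity give $m_1=H_1'(s_1)$ and $m_2\ge H_2'(s_2)\ge H_2'(s_1)$.

In the next lemma, a superscript $k$ on $V$, $M$ or $p$ refers to $\gamma_k$.

**Lemma C.1 (Comparison principle).** *Let $0\le\gamma_1<\gamma_2<\infty$. Suppose that, for every $s\in[0,\bar s]$:*

- *(a) $M^k_j(s)$ is strictly decreasing in $j$, for $k=1$ or $k=2$;*
- *(b) $\gamma_2V^2_j(s)-\gamma_1V^1_j(s)$ is strictly increasing in $j$.*

*Then claims 1–3 of Proposition 4.1 hold at the given prices.*

*Proof. Step 1. Policies.* Let $D:=\max_{\bar{\mathsf X}}(m_1-m_2)^+$, and fix $s\in[0,\bar s]$ and $z$. By (b), the ratio $p^2_j/p^1_j$ is strictly decreasing. Hence, for the $k$ in (a),

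$$(p^2-p^1)\cdot M^k=\sum_{j<l}p^1_jp^1_l\Big(\frac{p^2_j}{p^1_j}-\frac{p^2_l}{p^1_l}\Big)(M^k_j-M^k_l)>0.$$

It follows that $p^1\cdot M^1-p^2\cdot M^2<p^{3-k}\cdot(M^1-M^2)\le D$. By (2) and (7), every state in $\bar{\mathsf X}$ with $s_1>0$ and $s_1\ge s_2$ therefore satisfies

$$0\le m_1-m_2<\beta RD.\tag{8}$$

If $D>0$, then $s_1>s_2$ at a state attaining $D$, and (8) gives $D<\beta RD$. This is impossible, so $D=0$. But then no state satisfies (8), which proves claim 1.

*Step 2. Distributions.* Start both households at $(y_1,z_1)$ and give them the same shocks. Since $s_2\ge s_1$ and saving is increasing in wealth, household 2 is at least as rich at every date. Convergence in total variation gives claim 2.

Applying claim 2 to $h(a,z)=s_2(\min\{a,\bar a\},z)$ yields

$$S_2-S_1\ge\int(s_2-s_1)\,d\mu_1.$$

By claim 1, the integral is nonnegative, and it is positive if $S_1>0$. Together with $A=RS+w$, this proves claim 3. ∎

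**Lemma C.2 (Ordered marginal values).** *If $\gamma\in\{0,\infty\}$, or if productivity is independent, then $M_j(s)$ is strictly decreasing in $j$ for every $s\ge0$.*

*Proof.* It suffices to show that, for $a\ge y_1$, the function $m$ is strictly decreasing in $a$ and decreasing in $z$.

*Step 1. Wealth.* Suppose $m(\cdot,z)$ equals a constant $b>0$ on a nondegenerate interval in $[y_1,\infty)$. Consumption is constant there, so saving runs through a nondegenerate compact interval $I\subset(0,\infty)$. By (3), $H'=b$ on $I$, so $H$ is affine on $I$.

If $\gamma=\infty$, this says that $V_1$ is affine on $I$. If $\gamma<\infty$, every $V_j$ is affine on $I$. Otherwise some concave $V_j$ would lie strictly above its chord at the midpoint. So would $H$, because $\rho$ is concave and strictly increasing.

Thus $M_j$ is constant on $I$ whenever $p_j>0$. By (2), one of these constants is at least $b/(\beta R)$. We have found a new flat piece of $m$ in $[y_1,\infty)$, higher by a factor of at least $1/(\beta R)$. Repeating this contradicts the bound $m\le u'(y_1)$ from (4).

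*Step 2. Productivity.* If $\gamma=\infty$ or productivity is independent, then $H$ does not depend on $z$, and neither does $m$. So let $\gamma=0$. For arbitrarily large $\bar a$, put

$$D:=\max\{m(a,z_k)-m(a,z_i):y_1\le a\le\bar a,\ i\le k\}\ge0.$$

Suppose $D>0$ is attained at $(a,i,k)$. Then $s:=s(a,z_k)>s(a,z_i)$, and (2) and (7) give

$$D\le\beta R\sum_j(q_{kj}-q_{ij})M_j(s).$$

For $l\le j$, we have $M_j(s)\le m(x_j(s),z_l)+D\le M_l(s)+D$. Hence $M_j$ is the sum of the decreasing sequence $\min_{l\le j}M_l$ and a term in $[0,D]$. By Assumption 2.2, the first part contributes at most zero to the displayed sum. The second contributes at most $D$. Thus $D\le\beta RD$, a contradiction. ∎

## Appendix D. Proof of Proposition 3.1 and Theorem 3.1

**Proof of Proposition 3.1.** For the comparison, apply Lemma C.1 with $\gamma_1=0$ and $\gamma_2=\gamma>0$. Condition (a) holds by Lemma C.2, and (b) holds by (6).

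For divergence, let $\gamma=0$ and $R\uparrow\bar R$. Since $\bar R>1$ and $w(R)\to w(\bar R)>0$, we can fix $\varepsilon>0$ such that

$$3\varepsilon\le(1-1/R)(y_N-y_1)$$

for all $R$ near $\bar R$. Let $(c,s)$ and $(\hat c,\hat s)$ be the choices at two consecutive dates of the stationary process.

*Step 1. Consumption rarely moves.* Put $r:=u'(\hat c)/u'(c)$. By (2) and (3), $\mathbb Er\le1/(\beta R)$. For each $R$, the variable $\log u'(c)$ is bounded, so stationarity gives $\mathbb E\log r=0$. Therefore

$$0\le\mathbb E[r-1-\log r]\le\frac1{\beta R}-1\to0,$$

and $r\to1$ in probability.

Fix $L\ge0$. On $\{s\le L\}$, we have $y_1\le\hat c\le\bar RL+y_N$, so $\hat c$ lies in a fixed compact subset of $(0,\infty)$. As $u'$ is continuous and strictly decreasing, $|\hat c-c|\ge\varepsilon$ then keeps $r$ uniformly away from one. Hence

$$\mathbb P\{s\le L,\ |\hat c-c|\ge\varepsilon\}\to0.\tag{9}$$

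*Step 2. Either consumption moves or saving falls.* Fix a state with choices $(c,s)$. Let $(c^{(j)},s^{(j)})$ be the choices at its $j$th successor. Since $R>1$, applying (4) at the best successor gives

$$c^{(N)}\ge y_1+(R-1)s^{(N)}=y_1+(R-1)\big(Rs+y_N-c^{(N)}\big).$$

Rearranging,

$$c^{(N)}\ge y_1+(R-1)s+(1-1/R)(y_N-y_1)\ge y_1+(R-1)s+3\varepsilon.$$

If both $c^{(1)}$ and $c^{(N)}$ are within $\varepsilon$ of $c$, it follows that $c^{(1)}\ge y_1+(R-1)s+\varepsilon$. In that case,

$$s^{(1)}=Rs+y_1-c^{(1)}\le s-\varepsilon.$$

So from every state, with probability at least $q$, either $|\hat c-c|\ge\varepsilon$ or $\hat s\le s-\varepsilon$.

*Step 3. Mass leaves bounded sets.* By Step 2,

$$q\,\mathbb P\{s\le L\}\le\mathbb P\{s\le L,\ |\hat c-c|\ge\varepsilon\}+\mathbb P\{\hat s\le L-\varepsilon\}.$$

Let $G(L):=\limsup_{R\uparrow\bar R}\mathbb P\{s\le L\}$. Stationarity and (9) give $qG(L)\le G(L-\varepsilon)$. Since $G(L)=0$ for $L<0$, induction gives $G\equiv0$. Hence $S(R,0)=\mathbb Es\to\infty$. ∎

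**Proof of Theorem 3.1.** For $R<1$, the inequality $S\le A=RS+w$ gives $S\le w/(1-R)$. By (5), $\Psi(R,\gamma)<0$ for all $R$ near $\underline R$ and all $\gamma$. Since $K(\bar R)<\infty$, Proposition 3.1 gives $\Psi(R,\gamma)>0$ for all $R$ near $\bar R$ and all $\gamma$. Thus there are $R_L<R_H$ in $(\underline R,\bar R)$, independent of $\gamma$, such that

$$\Psi<0\ \text{ on }(\underline R,R_L]\qquad\text{and}\qquad\Psi>0\ \text{ on }[R_H,\bar R).\tag{10}$$

By Proposition 2.1, $\Psi$ is jointly continuous. The intermediate value theorem gives $\mathcal R(\gamma)\ne\emptyset$. The correspondence $\mathcal R$ has a closed graph and takes values in the compact interval $[R_L,R_H]$. It is therefore compact-valued and upper hemicontinuous. ∎

## Appendix E. Proof of Section 4 Results

**Proof of Proposition 4.1.** We verify the two conditions of Lemma C.1.

*Step 1. Independent productivity.* Condition (a) holds by Lemma C.2. Fix prices and $\gamma_2$, and consider

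$$E:=\{\gamma\in[0,\gamma_2):m_\gamma\le m_{\gamma_2}\text{ on }\bar{\mathsf X}\},$$

$$E':=\{\gamma\in[0,\gamma_2):\gamma m_\gamma<\gamma_2m_{\gamma_2}\text{ on }\bar{\mathsf X}\}.$$

Clearly $E\subset E'$ and $0\in E'$. By joint continuity, $E$ is closed and $E'$ is open in $[0,\gamma_2)$.

If $\gamma\in E'$, then $\gamma_2v_{\gamma_2}-\gamma v_\gamma$ is strictly increasing on $[y_1,\bar a]$ and does not depend on $z$. So (b) holds with $\gamma_1=\gamma$, and Lemma C.1 gives $\gamma\in E$. Thus $E=E'$. By connectedness this set is all of $[0,\gamma_2)$, so (b) holds for every $\gamma_1<\gamma_2$.

*Step 2. Markov productivity: condition (a).* The function $\min_{j<N}[M_j(s)-M_{j+1}(s)]$ is continuous on the compact set

$$\{(R,w,s,\gamma):(R,w)\in\mathsf C,\ 0\le s\le\bar s,\ \gamma\in[0,\infty]\}.$$

By Lemma C.2, it is positive when $\gamma=0$ or $\gamma=\infty$. It is therefore positive for all small $\gamma$ and all large $\gamma$, uniformly in the other variables. So (a) holds if $\gamma_1$ is small or $\gamma_2$ is large.

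*Step 3. Markov productivity: condition (b).* By continuity, $v$ is bounded on $\bar{\mathsf X}$, uniformly over $\mathsf C\times[0,\infty]$. Let $\|\cdot\|$ be the maximum norm on $\bar{\mathsf X}$. The maximum in (1) can be restricted to $s\le\bar s$, so Lemma A.1 gives

$$\|v_1-v_2\|\le\beta\|v_1-v_2\|+\beta C\tau.$$

Hence $\|v_1-v_2\|\le C'\tau$, where $C':=\beta C/(1-\beta)$. Let $d>0$ be a lower bound in (6), uniform over $j$ and $\mathsf C$. Write

$$\gamma_2V^2-\gamma_1V^1=(\gamma_2-\gamma_1)V^2+\gamma_1(V^2-V^1).$$

The increments of this vector in $j$ are at least

$$(\gamma_2-\gamma_1)d-2\gamma_1C'\tau\ \ge\ (\gamma_2-\gamma_1)\big[d-2C'\min\{\gamma_1,1/\gamma_2\}\big].$$

So (b) also holds if $\gamma_1$ is small or $\gamma_2$ is large. Choose $\gamma^-<\gamma^+$ to suit both Step 2 and Step 3. ∎

**Proof of Theorem 4.1.** Take the thresholds of Proposition 4.1 for $\mathsf C:=\{(R,w(R)):R_L\le R\le R_H\}$. At an equilibrium rate for either parameter, that economy has $S=K>0$. Claim 3 then gives $\Psi(R,\gamma_2)>\Psi(R,\gamma_1)$ at that rate.

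At $R=R_{\min}(\gamma_1)$, this reads $\Psi(R,\gamma_2)>0$. By (10), $\Psi(\cdot,\gamma_2)$ has a zero below $R$. At $R=R_{\max}(\gamma_2)$, it reads $\Psi(R,\gamma_1)<0$. By (10), $\Psi(\cdot,\gamma_1)$ has a zero above $R$. ∎

## Appendix F. Utilities Unbounded Below

MSW also allow $u(0)=-\infty$, as with $u=\log$, on states with wealth at least $\underline a$. Here $\underline a>0$ is a lower bound for $y_1$ over the prices considered. In the production economy, one can take $\underline a=w(\bar R)z_1$. This case reduces to the one already treated.

Let $\tilde u$ be the continuous function that equals $u$ on $[\underline a,\infty)$ and satisfies

$$\tilde u'(c)=\min\big\{u'(c),\ u'(\underline a)\sqrt{\underline a/c}\big\}\qquad(0<c<\underline a).$$

Then $\tilde u\ge u$, and $\tilde u-\tilde u(0)$ satisfies Assumption 2.1. Adding a constant to utility does not affect choices.

By Lemma 2.2, the optimal policy for $\tilde u$ consumes at least $\min\{a,y_1\}$. From any $a\ge\underline a$, it therefore earns the same utility under $u$ as under $\tilde u$. No policy earns more under $u$ than under $\tilde u$. The two problems thus have the same value function and the same unique optimal stationary policy on $[\underline a,\infty)\times\mathsf Z$. This set carries every stationary distribution, so Theorems 3.1 and 4.1 hold for $u$.

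## References

Achdou, Y. and Q. Tang (2026): "Continuous-time heterogeneous agent models with recursive utility and preference for early resolution," arXiv:2612.03199.

Açıkgöz, Ö. T. (2018): "On the existence and uniqueness of stationary equilibrium in Bewley economies with production," *Journal of Economic Theory*, 173, 18–55.

Aiyagari, S. R. (1994): "Uninsured idiosyncratic risk and aggregate saving," *Quarterly Journal of Economics*, 109, 659–684.

Bäuerle, N. and A. Jaśkiewicz (2018): "Stochastic optimal growth model with risk sensitive preferences," *Journal of Economic Theory*, 173, 181–200.

Benveniste, L. M. and J. A. Scheinkman (1979): "On the differentiability of the value function in dynamic models of economics," *Econometrica*, 47, 727–732.

Bommier, A. and F. Le Grand (2019): "Risk aversion and precautionary savings in dynamic settings," *Management Science*, 65, 1386–1397.

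Chamberlain, G. and C. A. Wilson (2000): "Optimal intertemporal consumption under uncertainty," *Review of Economic Dynamics*, 3, 365–395.

Hansen, L. P. and T. J. Sargent (1995): "Discounted linear exponential quadratic Gaussian control," *IEEE Transactions on Automatic Control*, 40, 968–971.

Huggett, M. (1993): "The risk-free rate in heterogeneous-agent incomplete-insurance economies," *Journal of Economic Dynamics and Control*, 17, 953–969.

Li, H. and J. Stachurski (2014): "Solving the income fluctuation problem with unbounded rewards," *Journal of Economic Dynamics and Control*, 45, 353–365.

Ma, Q., J. Stachurski and B. Wu (2026): "Risk sensitivity and stationary equilibrium in incomplete markets," arXiv:2610.30956.

Meyn, S. and R. L. Tweedie (2009): *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press.

Rabault, G. (2002): "When do borrowing constraints bind? Some new results on the income fluctuation problem," *Journal of Economic Dynamics and Control*, 26, 217–245.

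Schechtman, J. and V. L. S. Escudero (1977): "Some results on 'an income fluctuation problem'," *Journal of Economic Theory*, 16, 151–166.

Walsh, K. J. (2026): "Proof of steady-state multiplicity in Aiyagari," arXiv:2609.03730.

Zhu, S. (2020): "Existence of stationary equilibrium in an incomplete-market model with endogenous labor supply," *International Economic Review*, 61, 1115–1138.
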